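# The critical exponent of complex Hadamard powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the map $\rho e^{i\theta}\mapsto\rho^pe^{i\beta\theta}$, applied entrywise, preserves positivity of $n\times n$ Hermitian matrices. In every dimension we obtain the exact answer for all but finitely many winding numbers $\beta$. Apart from the polynomial cases, the condition is $p\ge|\beta|+2\lfloor(n-3)/2\rfloor$. We also give the complete classification for $n\le7$, which proves Zhan's conjecture in these dimensions, and a new upper bound for all $n$ and $\beta$. The proofs rest on inequalities for functions of low tensor rank on the discrete cube. Finally, we answer two questions of Hiai about real matrices with entries of both signs.

## 1. Introduction

Let $\mathbb P_n$ be the cone of complex positive semidefinite $n\times n$ matrices, and write $f[A]=[f(a_{ij})]$. Call $f$ *positive on $\mathbb P_n$* if $f[A]\ge0$ for all $A\in\mathbb P_n$. Call it *monotone on $\mathbb P_n$* if $A\ge B\ge0$ implies $f[A]\ge f[B]$.

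FitzGerald and Horn [FH] proved that a non-integer power $x^p$ preserves positivity of $n\times n$ matrices with positive entries exactly when $p\ge n-2$. Hiai [H] extended the sufficiency to $|x|^p$ and $\operatorname{sgn}(x)|x|^p$ on real matrices. With [BE, GKR1], this settles the problem for real powers.

Hiai's work was motivated by a conjecture of Zhan from 2001, that the same threshold holds for $\rho e^{i\theta}\mapsto\rho^pe^{i\theta}$ on complex matrices. This map belongs to the multiplicative family
$$\Psi_{p,\beta}(\rho e^{i\theta})=\rho^pe^{i\beta\theta},\qquad p>0,\quad\beta\in\mathbb Z .$$
If $p-|\beta|\in\{0,2,4,\dots\}$, then $\Psi_{p,\beta}$ is a monomial in $z,\bar z$ and is positive in every dimension. For the other exponents, the best previous result I know is the following.

**Theorem (Guillot–Khare–Rajaratnam [GKR2]).** *Let $n\ge3$, and suppose $\Psi_{p,\beta}$ is not a monomial. It is positive on $\mathbb P_n$ if $p\ge\max\{n-2,\ |\beta|+2n-6\}$. It is not positive on $\mathbb P_n$ if*
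$$p<\max\Big\{n-2,\ |\beta|+2\Big\lfloor\tfrac{\sqrt{8n+1}-5}2\Big\rfloor\Big\}.$$

These bounds agree only for $n=3$ and for $(n,\beta)=(4,0)$. For large $|\beta|$, they place the critical value of $p-|\beta|$ between about $\sqrt{8n}$ and $2n$. Put
$$c(n,\beta)=\max\Big\{n-2,\ |\beta|+2\Big\lfloor\frac{n-3}2\Big\rfloor\Big\}.$$

**Theorem 1.** *Let $n\ge4$, and suppose $\Psi_{p,\beta}$ is not a monomial.*

*(a) If $p<c(n,\beta)$, then $\Psi_{p,\beta}$ is not positive on $\mathbb P_n$.*

*(b) If $|\beta|\ge13n$, then $\Psi_{p,\beta}$ is positive on $\mathbb P_n$ if and only if $p\ge c(n,\beta)$.*

*(c) The same equivalence holds for every $\beta$ when $n\le7$, and for $(n,\beta)=(8,0)$.*

*(d) For all $n$ and $\beta$, $\Psi_{p,\beta}$ is positive on $\mathbb P_n$ if $p\ge|\beta|+\frac32n-2$.*

*All four statements also hold with "positive on $\mathbb P_n$" replaced by "monotone on $\mathbb P_{n-1}$".*

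In each dimension, the classification is therefore complete outside a bounded set of pairs $(p,\beta)$. Since $c(n,1)=n-2$, part (c) proves Zhan's conjecture for $n\le7$. **The conjecture is not proved here for $n\ge8$.** I expect $c(n,\beta)$ to be the critical exponent in all cases.

The second result concerns arbitrary functions of a real variable. Fix $0<\alpha\le\infty$. Let $\mathcal S_n$ be the class of functions on $(-\alpha,\alpha)$ that preserve positivity of real $n\times n$ matrices. Let $\mathcal B_n$ be the corresponding class on $(0,\alpha)$.

Bouthat and Guillot [BG] recently characterized $\mathcal B_n$ for $n\ge2$. It consists of the continuous $f$ such that, with $g(t)=f(e^t)$,
$$f,f',\dots,f^{(n-1)}\ge0\quad\text{and}\quad[g^{(i+j)}]_{i,j=0}^{n-1}\ge0$$
in the sense of distributions. Their theorem does not cover negative entries. Hiai left the description of $\mathcal S_3$ open, and suggested that $\mathcal S_n\subset C^{n-3}(-\alpha,\alpha)$ [H, Section 2 and Remark 3.4].

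**Theorem 2.** *Let $n\ge3$ and $f:(-\alpha,\alpha)\to\mathbb R$.*

*(a) If $f\in\mathcal S_n$, then $f\in C^{n-3}(-\alpha,\alpha)$ and $f^{(n-3)}$ is locally Lipschitz.*

*(b) $f\in\mathcal S_3$ if and only if $f|_{(0,\alpha)}\in\mathcal B_3$, $f(0+)=f(0)$, and $f[uu^T]\ge0$ for all $u\in(-\sqrt\alpha,\sqrt\alpha)^3$.*

*(c) If $f$ is even or odd, then $f\in\mathcal S_n$ if and only if $f\in C^{n-3}(-\alpha,\alpha)$ and $f|_{(0,\alpha)}\in\mathcal B_n$.*

**Method.** We use the Schur complement induction of [FH]. Each differentiation of a complex power produces a holomorphic and an antiholomorphic term. Requiring every term to be positive costs two units of the exponent per dimension, so we keep the terms together. They form a signed measure on a discrete cube, which is the knapsack pseudo-distribution of Grigoriev [G]. He proved that it is nonnegative on squares of polynomials of low degree. We need nonnegativity on squares of functions of low tensor rank.

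**Notation.** By conjugation we may assume $\beta\ge0$. In Sections 2–7, put
$$f=\Psi_{p,\beta},\qquad a=\frac{p+\beta}2,\qquad b=\frac{p-\beta}2 .$$
For $z\ne0$ and $|h|<|z|$,
$$f(z+h)=f(z)\,(1+h/z)^a\,(1+\bar h/\bar z)^b.\tag{1}$$
The symbol $(x)_j=x(x-1)\cdots(x-j+1)$ denotes the falling factorial.

## 2. Necessity: proof of Theorem 1(a)

The case $p<n-2$ is contained in the theorem of [GKR2] quoted above. So suppose that $b<\lfloor(n-3)/2\rfloor$ and $b\notin\{0,1,2,\dots\}$.

Put $j=1$ if $b<0$, and $j=\lceil b\rceil+1$ otherwise. Then $\binom bj<0$ and $N:=2j+1\le n$. Let $\omega=e^{2\pi i/N}$ and
$$A=[1+\varepsilon\omega^{l-m}]_{l,m=1}^N\in\mathbb P_N,\qquad0<\varepsilon<1.$$
By (1), the circulant matrix $f[A]$ has the eigenvalue
$$N\sum_{u-v\equiv-j\ (\mathrm{mod}\ N)}\binom au\binom bv\varepsilon^{u+v}=N\binom bj\varepsilon^j+O(\varepsilon^{j+1}).$$
Indeed, the only pair in the sum with $u+v\le j$ is $(0,j)$. The eigenvalue is negative for small $\varepsilon$. Padding $A$ with zeros gives a counterexample in $\mathbb P_n$.

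For the monotone version, we show that monotonicity on $\mathbb P_{n-1}$ implies positivity on $\mathbb P_n$. Every $A\in\mathbb P_n$ can be written as
$$A=\xi\xi^*+S,\qquad S\ge0,\tag{2}$$
where the first row and column of $S$ vanish. Here $\xi$ is the first column of $A$ divided by $\sqrt{a_{11}}$, or $\xi=0$ if $a_{11}=0$. Monotonicity on $\mathbb P_{n-1}$ gives $f[A]\ge f[\xi\xi^*]$. The last matrix is $[f(\xi_l)\overline{f(\xi_m)}]\ge0$. ∎

## 3. Reduction to the cube

Write $[k]=\{1,\dots,k\}$. Let $\mathcal F(k,r)$ be the set of functions on the subsets of $[k]$ of the form
$$F(T)=\sum_{l=1}^rc_l\prod_{j\in T}\sigma_{lj},\qquad c_l\in\mathbb C,\quad|\sigma_{lj}|=1.$$
In particular $\mathcal F(k,0)=\{0\}$. Define
$$w_i=(a)_{k-i}(b)_i,\qquad Q^k_{a,b}(F)=\sum_{T\subseteq[k]}w_{|T|}\,|F(T)|^2 .$$
Let $C_{a,b}(k,r)$ be the assertion that $Q^k_{a,b}\ge0$ on $\mathcal F(k,r)$.

**Proposition 3.** *If $C_{a,b}(k,n-k)$ holds for $0\le k\le n-1$, then $f$ is positive on $\mathbb P_n$ and monotone on $\mathbb P_{n-1}$.*

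*Proof.* By (1), the $k$th real derivative of $f$ at $z\neq0$ is
$$D^kf(z)[h_1,\dots,h_k]=f(z)\sum_{T\subseteq[k]}w_{|T|}\prod_{j\notin T}\frac{h_j}z\prod_{j\in T}\frac{\bar h_j}{\bar z}.\tag{3}$$
We apply this formula entrywise to matrices. We claim that, for $r=n-k$,
$$D^kf(A)[S_1,\dots,S_k]\ge0\tag{4}$$
whenever $A,S_1,\dots,S_k\in\mathbb P_r$ and $A$ has no zero entry.

First let $A=\xi\xi^*$ have rank one. By multilinearity and continuity, we may assume $S_j=v_jv_j^*$, where $v_j$ has no zero coordinate. Put $y_{lj}=(v_j)_l/\xi_l$ and $\sigma_{lj}=\bar y_{lj}/y_{lj}$. By (3), the quadratic form of the matrix in (4) at a vector $x$ equals $Q^k_{a,b}(F)$, where $F\in\mathcal F(k,r)$ has coefficients
$$c_l=\bar x_l\,f(\xi_l)\prod_jy_{lj}.$$
This proves (4) in rank one, and in particular for $k=n-1$.

Now use downward induction on $k$. By density, we may assume that $a_{l1}a_{1m}a_{ml}\notin\mathbb R$ for distinct $l,m\ge2$. Write $A=\xi\xi^*+S$ as in (2). Then no entry of $A_t=\xi\xi^*+tS$ vanishes for $0\le t\le1$, and
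$$D^kf(A)[S_1,\dots,S_k]=D^kf(\xi\xi^*)[S_1,\dots,S_k]+\int_0^1D^{k+1}f(A_t)[S_1,\dots,S_k,S]\,dt .$$
The first term is positive semidefinite by the rank-one case. The integrand has zero first row and column, and its remaining block is positive semidefinite by induction. This proves (4).

The case $k=0$ and the continuity of $f$ give positivity on $\mathbb P_n$. For monotonicity, let $A\ge B$ in $\mathbb P_{n-1}$. After adding the same small generic positive definite matrix to both, no entry vanishes on the segment from $B$ to $A$. Integrate (4) with $k=1$ and $S_1=A-B$ along this segment, and pass to the limit. ∎

By the Schur product theorem, both conclusions of Proposition 3 pass from $f(z)$ to $zf(z)$. Thus **we may always increase $\beta$ while keeping $b$ fixed.**

## 4. Two estimates for functions of low rank

Both estimates use the substitution method for tensor rank. Let $F\in\mathcal F(k,r)$ with $k,r\ge1$. For $T\subseteq[k-1]$, put
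$$F^0(T)=F(T),\qquad F^1(T)=\bar\sigma_{rk}\,F(T\cup\{k\}).$$
The $r$th terms of these two functions coincide, so
$$F^0,\ F^1,\ F^0+F^1\in\mathcal F(k-1,r),\qquad F^1-F^0\in\mathcal F(k-1,r-1).\tag{5}$$

The first estimate is an extrapolation inequality in the spirit of Turán's power sum method. Its constants are those of Lagrange extrapolation, whatever the phases $\sigma_{lj}$ are.

**Lemma 4.** *If $F\in\mathcal F(k,r)$ and $k\ge r$, then*
$$|F([k])|\le\sum_{t=0}^{r-1}\binom{k-t-1}{r-t-1}\sum_{|T|=t}|F(T)|.$$

*Proof.* The case $r=0$ is trivial. For $r\ge1$ we use induction on $k$, starting from
$$|F([k])|\le|F^0([k-1])|+|(F^1-F^0)([k-1])|.$$
By (5) and induction, the second term is at most
$$\sum_{t=0}^{r-2}\binom{k-t-2}{r-t-2}\sum_{T\subseteq[k-1],\,|T|=t}\big(|F(T)|+|F(T\cup\{k\})|\big).$$
If $k=r$, adding the first term gives the sum of $|F|$ over all proper subsets of $[k]$, as required.

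If $k>r$, apply the induction hypothesis to the first term as well. A set of size $t$ that does not contain $k$ then receives the coefficient
$$\binom{k-t-2}{r-t-1}+\binom{k-t-2}{r-t-2}=\binom{k-t-1}{r-t-1}.$$
The sets containing $k$ already have the required coefficient. ∎

For the second estimate, let $\|\cdot\|$ be the $L^2$ norm for the uniform probability measure on the cube. Put $q(T)=k-2|T|$.

**Lemma 5.** *If $F\in\mathcal F(k,r)$, then $\|qF\|\le\frac{k+3r}2\|F\|$.*

*Proof.* The statement is trivial if $k=0$ or $r=0$. Otherwise put $\lambda=(k+3r)/2\ge2$, and use induction on $k$.

Let $G=(F^0+F^1)/2$ and $H=(F^0-F^1)/2$, and let $q'$ be the function $q$ for $[k-1]$. The parallelogram law gives
$$\|F\|^2=\|G\|^2+\|H\|^2,\qquad\|qF\|^2=\|q'G+H\|^2+\|G+q'H\|^2.$$
By (5) and induction, $\|q'G\|\le(\lambda-\frac12)\|G\|$ and $\|q'H\|\le(\lambda-2)\|H\|$. Hence $\|qF\|$ is at most the Euclidean length of
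$$\begin{pmatrix}\lambda-\frac12&1\\1&\lambda-2\end{pmatrix}\begin{pmatrix}\|G\|\\ \|H\|\end{pmatrix}.$$
This symmetric matrix has eigenvalues $\lambda$ and $\lambda-\frac52$, so its norm is $\lambda$. ∎

## 5. Large winding numbers: proof of Theorem 1(b)

Suppose $p\ge c(n,\beta)$, and put $d=\lceil b\rceil$. Since $b$ is not an integer, $d\ge\lfloor(n-1)/2\rfloor$. Equivalently,
$$n\le2d+2.\tag{6}$$
Let $k+r=n$ with $r\ge1$. We verify $C_{a,b}(k,r)$, using $a\ge13n$.

Put $W_i=\binom a{k-i}\binom bi$. For $F\in\mathcal F(k,r)$, let $N_i$ be the root mean square of $|F|$ over the sets of size $i$. Then
$$Q^k_{a,b}(F)=k!\sum_{i=0}^kW_iN_i^2 .$$
We have $W_i>0$ for $i\le\min(d,k)$, so we may assume $k\ge d+1$. Then $r\le d+1$ by (6).

Let $i\ge d+1$. Apply Lemma 4 to the restriction of $F$ to the subsets of each set of size $i$. Taking root mean squares, the Minkowski and Jensen inequalities give
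$$N_i\le\sum_{t=0}^{r-1}\ell_{it}N_t,\qquad\ell_{it}=\binom it\binom{i-t-1}{r-t-1}.$$
By Cauchy–Schwarz,
$$N_i^2\le\Big(\sum_{t<r}\frac{\ell_{it}^2}{W_t}\Big)\sum_{t<r}W_tN_t^2 .$$
It therefore suffices to prove
$$\sum_{i=d+1}^k\ \sum_{t=0}^{r-1}\frac{|W_i|\,\ell_{it}^2}{W_t}\le1.\tag{7}$$

Put $u=i-t$ and $j=i-r$. Then $0\le j\le u-1$, and the pair $(u,j)$ determines $(i,t)$. We use the identities
$$\binom bi\binom it=\binom bt\binom{b-t}u,\qquad\binom a{k-t}=\binom a{k-i}\frac{(a-k+i)_u}{(k-t)_u}.$$
They give
$$\frac{|W_i|\,\ell_{it}^2}{W_t}=\frac{(i)_u}{(a-k+i)_u}\ \left|\binom{b-t}u\right|\ \binom{u+k-i}u\ \binom{u-1}j^2 .$$
We bound the first three factors in turn.

- The first is a product of $u$ ratios $x/(a-k+x)$ with $1\le x\le k$. It is therefore at most $(k/a)^u\le13^{-u}$.
- The second is at most $1$. Indeed, $e=d-t$ satisfies $0\le e\le u$ and $e-1<b-t<e$, so $|(b-t)_u|\le e!\,(u-e)!$.
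- By (6), $k+r\le2i$, that is, $k-i\le j$. So the third is at most $\binom{u+j}u\le2^{u+j-1}$.

Also
$$\sum_j\binom{u-1}j^22^j\le(1+\sqrt2)^{2(u-1)}\le6^{u-1}.$$
Hence the left side of (7) is at most $\sum_{u\ge1}13^{-u}12^{u-1}=1$. Proposition 3 and part (a) complete the proof. ∎

## 6. The general bound: proof of Theorem 1(d)

It suffices to treat $\beta=0$. Then $a=b=s$, where $2s\ge\frac32n-2$. Let $k+r=n$ and $M=2s+2-k$. The hypothesis says exactly that
$$M\ge\frac{k+3r}2 .$$
For $|T|=i$, put $x=s+1-i=(M+q)/2$. Writing falling factorials as quotients of gamma functions gives
$$w_i=K\,(M^2-q^2)\,\eta(x),\qquad\eta(x)=\frac{\Gamma(M+1)}{\Gamma(x+1)\Gamma(M-x+1)},\qquad K=\frac{\Gamma(s+1)^2}{4\,\Gamma(M+1)}.$$

We have $\eta(0)=\eta(M)=1$, and $\eta$ is log-concave on $[0,M]$. So $\eta\ge1$ on that interval. For $t>0$, the reflection formula gives
$$\eta(-t)=\eta(M+t)=\frac{\sin\pi t}\pi\int_0^1y^{t-1}(1-y)^M\,dy\le\frac{|\sin\pi t|}{\pi t}\le1.$$
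Thus $\eta\ge1$ where $M^2-q^2\ge0$, and $\eta\le1$ elsewhere. It follows that $w_i\ge K(M^2-q^2)$ for every $i$. By Lemma 5,
$$Q^k_{s,s}(F)\ge2^kK\big(M^2\|F\|^2-\|qF\|^2\big)\ge0\qquad(F\in\mathcal F(k,r)).$$
Now apply Proposition 3. ∎

## 7. Small dimensions: proof of Theorem 1(c)

**Lemma 6.** *The assertion $C_{a,b}(k,r)$ holds in each of the following cases, where $p=a+b$.*

1. *$r=1$ and $p\ge k-1$.*
2. *$k-2<b<k-1<a$, $1\le r\le k$ and $p\ge k+r-2$.*
3. *$r=2$, $a=b+1$ and $p\ge k$.*
4. *$r=2$, $k=4$, $a=b+2$ and $1<b<\frac32$.*

*Proof.* **Case 1.** Here $|F|$ is constant, and $\sum_Tw_{|T|}=(p)_k\ge0$ by Vandermonde's identity.

**Case 2.** The weight $w_k$ is negative and all the others are positive. Apply Lemma 4 to the function $U\mapsto F(U\cup\{r+1,\dots,k\})$ on the subsets of $[r]$. Cauchy–Schwarz then gives
$$|F([k])|^2\le\Big(\sum_{u=1}^r\binom ru\frac1{w_{k-u}}\Big)\sum_{T\ne[k]}w_{|T|}|F(T)|^2 .$$
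So it suffices to show that $\sum_{u=0}^r\binom ruw_k/w_{k-u}\ge0$. With $\theta=k-1-b$, the Chu–Vandermonde identity evaluates this sum as
$$\sum_{u=0}^r(-1)^u\binom ru\frac{(\theta)_u}{(a)_u}=\frac{(a-\theta)_r}{(a)_r}=\frac{(p-k+1)_r}{(a)_r}\ge0 .$$

For $r=2$, the assertion $C_{a,b}(k,2)$ follows from the bound
$$|\Phi(\sigma)|\le\Phi(1,\dots,1)=(p)_k\quad(|\sigma_j|=1),\qquad\text{where }\Phi(\sigma)=\sum_Tw_{|T|}\prod_{j\in T}\sigma_j.\tag{8}$$
We prove (8) in the two remaining cases.

**Case 3.** By continuity we may assume $p>k$. Let $\psi(x)=\operatorname{sgn}(x)|x|^p$ and $\kappa^{-1}=\int_0^{2\pi}|\cos\varphi|^{p+1}d\varphi$. Then
$$f(z)=\kappa\int_0^{2\pi}e^{i\varphi}\,\psi\big(\operatorname{Re}(ze^{-i\varphi})\big)\,d\varphi .$$
Write $\sigma_j=e^{-2i\theta_j}$. By (3), for a suitable $\theta_0$,
$$|\Phi(\sigma)|=\operatorname{Re}\big(e^{-i\theta_0}D^kf(1)[e^{i\theta_1},\dots,e^{i\theta_k}]\big)\le\kappa\,(p)_k\int_0^{2\pi}|\cos\varphi|^{p-k}\prod_{j=0}^k|\cos(\varphi-\theta_j)|\,d\varphi .$$
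Hölder's inequality bounds the integral by $\kappa^{-1}$.

**Case 4.** The polynomial $\Phi$ is symmetric and multiaffine. By the Grace–Walsh–Szegő theorem [RS], each value of $\Phi$ on the torus equals $\Phi(z,z,z,z)$ for some $|z|\le1$. By the maximum principle, it suffices to prove (8) at $(z,z,z,z)$ with $|z|=1$.

Put $b=1+\varepsilon$, where $0<\varepsilon<\frac12$. Then $\Phi(z,z,z,z)=(1+\varepsilon)P(z)$, where $P(z)=\sum u_iz^i$ and
$$u_0=\varepsilon(2+\varepsilon)(3+\varepsilon),\qquad u_1=4(1+\varepsilon)(2+\varepsilon)(3+\varepsilon),\qquad u_2=6u_0,$$
$$u_3=-4\varepsilon(1-\varepsilon)(3+\varepsilon),\qquad u_4=\varepsilon(1-\varepsilon)(2-\varepsilon).$$
The numbers $\gamma_j=u_0^{-1}\sum_iu_iu_{i+j}$ satisfy
$$\gamma_1\ge7(u_1+u_3)\ge168,\qquad\gamma_2=-48+32\varepsilon+60\varepsilon^2+28\varepsilon^3,$$
$$\gamma_3=8(1-2\varepsilon+\varepsilon^3)>0,\qquad\gamma_4>0 .$$
With $t=|1-z|^2$ we have $|1-z^2|^2=t(4-t)$ and $|1-z^3|^2=t(3-t)^2$. Hence
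$$\frac{P(1)^2-|P(z)|^2}{u_0}=\sum_{j=1}^4\gamma_j|1-z^j|^2\ge(\gamma_1+4\gamma_2+9\gamma_3)\,t+(-\gamma_2-6\gamma_3)\,t^2+\gamma_3t^3 .$$
The first coefficient on the right is at least $48-16\varepsilon$. The second equals $\varepsilon(64-60\varepsilon-76\varepsilon^2)$. All three coefficients are therefore positive. ∎

*Proof of Theorem 1(c).* Suppose $p\ge c(n,\beta)$.

First let $\beta\ge1$ and $3\le n\le7$. If $2b+1\ge n-2$, it suffices to treat $\beta=1$ with the same $b$. Otherwise $n$ is even, $\beta\ge2$ and $\frac{n-4}2<b<\frac{n-3}2$, and it suffices to treat $\beta=2$. After either reduction we still have $p\ge n-2$ and (6), with $d=\lceil b\rceil$.

Let $k+r=n$. If $k\le d$, all the weights are positive. If $k=d+1$, then $r\le k$ by (6), and case 2 of Lemma 6 applies. If $r=1$, case 1 applies.

It remains to consider $k\ge d+2$ and $r\ge2$. By (6), this forces $r=2$ and $n\in\{6,7\}$. If $\beta=1$, case 3 applies. If $\beta=2$, then $n=6$, $k=4$ and $1<b<\frac32$, so case 4 applies. Thus all the hypotheses of Proposition 3 hold.

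Now let $\beta=0$, $4\le n\le8$ and $s=p/2$. For $k\ge1$,
$$Q^k_{s,s}(F)=s\,Q^{k-1}_{s-1,s}(F^0)+s\,Q^{k-1}_{s,s-1}(F^1).$$
Taking complements of sets preserves $\mathcal F(k-1,r)$ and interchanges the two forms on the right. So $C_{s,s}(k,r)$ follows from $C_{s,s-1}(k-1,r)$. The latter was just proved: it belongs to winding number $1$, exponent $p-1$ and dimension $n-1$. The case $k=0$ is trivial, and Proposition 3 applies again. ∎

## 8. Real matrices: proof of Theorem 2

We use three known facts, valid for $n\ge3$.

- Every $f\in\mathcal S_n$ is continuous [H, Proposition 2.5].
- $\mathcal B_n\subset C^{2n-4}(0,\alpha)$ [BG].
- If $f\in\mathcal B_n$, then $f'\in\mathcal B_{n-1}$. For smooth $f$, this is the descent theorem of [BG] combined with their characterization. In general, average $f(e^{-t}x)$ over small $t>0$ against a mollifier, and pass to the limit.

**(a)** Fix $0<\gamma<\alpha$ and $\delta>0$ with $\gamma+\delta^2<\alpha$. For $|x|\le\gamma$, put
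$$v=(\sqrt\gamma,0),\qquad u_x=(x/\sqrt\gamma,\delta).$$
Then $u_x\cdot v=x$. Also $u_x\cdot u_y\in[\delta^2/2,\gamma+\delta^2]$ when $|x-y|$ is small.

Apply $f$ to the Gram matrix of the $n$ vectors $v,u_t,u_{t+h},\dots,u_{t+(n-2)h}$. Let $\Delta_h$ denote the forward difference. Cauchy–Schwarz for the resulting positive semidefinite form gives
$$|\Delta_h^{n-2}f(t)|^2\le f(\gamma)\cdot\Delta_{h,x}^{n-2}\Delta_{h,y}^{n-2}f(xy/\gamma+\delta^2)\Big|_{x=y=t}\le Ch^{2n-4}.$$
The constant $C$ is uniform in $t$, because $f\in C^{2n-4}(0,\alpha)$. Hence the distribution $f^{(n-2)}$ is a bounded function on $(-\gamma,\gamma)$. Since $f$ is continuous, (a) follows.

**(b)** The conditions are clearly necessary. Assume that they hold.

Let $B\ge B'\ge0$ be $2\times2$ matrices with entries in $[0,\alpha)$. Then $f[B]\ge f[B']$. For positive entries, this follows by integrating $f'\in\mathcal B_2$ along the segment. Zero entries are handled by adding $\varepsilon$ to every entry and using $f(0+)=f(0)$.

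Now let $A\ge0$ be a real $3\times3$ matrix with entries in $(-\alpha,\alpha)$. Write $A=\xi\xi^T+S$ as in (2).

*Step 1.* Suppose $a_{23}\ge0$ and $a_{12}a_{13}\ge0$. The lower $2\times2$ blocks of $A$ and $\xi\xi^T$ have nonnegative entries, and the first rows agree. Hence $f[A]\ge f[\xi\xi^T]\ge0$.

*Step 2.* Suppose $a_{23}\ge0$ and $a_{12}a_{13}<0$, say $a_{12}>0$. For some $t\in[0,1]$, the matrix $A'=\xi\xi^T+tS$ has $a'_{23}=0$. As before, $f[A]\ge f[A']$. Step 1 applies to $A'$ with the indices $1$ and $3$ interchanged, so $f[A']\ge0$.

After relabelling, Steps 1 and 2 cover every $A$ with a nonnegative off-diagonal entry.

*Step 3.* Suppose all off-diagonal entries are negative. The rank-one condition gives $|f(-x)|\le f(x)$ for $x>0$. A function in $\mathcal B_2$ is either identically zero or strictly positive [H, Lemma 2.1], so we may assume $f>0$ on $(0,\alpha)$. Define angles in $[0,\pi]$ by
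$$\cos\theta_{ij}=\frac{f(a_{ij})}{\sqrt{f(a_{ii})f(a_{jj})}},\qquad\cos\theta'_{ij}=\frac{f(|a_{ij}|)}{\sqrt{f(a_{ii})f(a_{jj})}}.$$
Then $\theta'_{ij}\le\min(\theta_{ij},\pi-\theta_{ij})$.

Changing the sign of row and column $j$ of $A$ produces a matrix covered by Steps 1 and 2. The spherical triangle inequality therefore gives, for distinct $i,j,k$,
$$\theta_{ik}\le\theta'_{ij}+\theta'_{jk}\le\min\{\theta_{ij}+\theta_{jk},\ 2\pi-\theta_{ij}-\theta_{jk}\}.$$
So the $\theta_{ij}$ are the sides of a possibly degenerate spherical triangle. Thus $[\cos\theta_{ij}]$ is a Gram matrix, and $f[A]\ge0$.

**(c)** Necessity follows from (a). For sufficiency, suppose first that $u$ has no zero coordinate. By parity,
$$f[uu^T]=D\,f\big[\,|u|\,|u|^T\big]\,D\ge0$$
for a diagonal sign matrix $D$. By continuity, $f[uu^T]\ge0$ for every $u\in(-\sqrt\alpha,\sqrt\alpha)^n$. The case $n=3$ now follows from (b).

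For $n\ge4$, the function $f'$ satisfies the hypotheses in dimension $n-1$. By induction, $f'\in\mathcal S_{n-1}$. With the decomposition (2),
$$f[A]=f[\xi\xi^T]+\int_0^1S\circ f'[\xi\xi^T+tS]\,dt .$$
Since $S$ is supported on a block of size $n-1$, the Schur product theorem gives $f[A]\ge0$. ∎
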